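\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\soc}{soc}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ol}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Finite CCA groups with trivial soluble radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

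\begin{document}

\begin{abstract}
A finite group $G$ is \emph{CCA} if, in each connected Cayley graph on $G$, all automorphisms that preserve the natural edge-colouring normalise $G$. Morgan, Morris and Verret proved that a simple group is CCA exactly when it has no element of order $4$. We determine all CCA groups with trivial soluble radical, and hence all almost simple CCA groups. Their condition remains necessary, but is no longer sufficient. We deduce restrictions on arbitrary CCA groups, settle the quasisimple case, and show by an example that a radical of even order can change the answer.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and graphs are finite. For an inverse-closed subset $S$ of a group $G$, the \emph{Cayley graph} $\Cay(G,S)$ has vertex-set $G$ and edges $\{g,sg\}$, where $g\in G$ and $s\in S$. Give $\{g,sg\}$ the colour $\{s,s^{-1}\}$. The group $\Aut_c(\Cay(G,S))$ of colour-preserving automorphisms consists of the permutations $\varphi$ of $G$ with $\varphi(sg)\in\{s\varphi(g),s^{-1}\varphi(g)\}$ for all $g\in G$ and $s\in S$. It contains the right-regular representation of $G$, which we identify with $G$.

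\begin{defn}[\cite{HKMM}]
A group $G$ is \emph{CCA} if $G$ is normal in $\Aut_c(\Gamma)$ for each connected Cayley graph $\Gamma$ on $G$. It is \emph{strongly CCA} if, for each such $\Gamma$, every automorphism that permutes the colour classes normalises $G$.
\end{defn}

Most of what is known about these properties concerns soluble groups \cite{Squarefree,FM,HKMM,Sylow,DWM}. The closest earlier result is the theorem of Morgan, Morris and Verret \cite{MMV} that a simple group is CCA if and only if it has no element of order four. They obtained the same criterion for almost simple groups with alternating or Suzuki socle. Our main result treats all groups with no non-trivial soluble normal subgroup. By a \emph{Ree group} we mean a group ${}^2\mathrm G_2(3^{2n+1})$ with $n\geq1$.

\begin{thm}\label{main}
Let $G$ be a group with trivial soluble radical and with socle $N$. Then $G$ is CCA if and only if all of the following hold:
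\begin{enumerate}[(i)]
\item $G$ has no element of order four;
\item every minimal normal subgroup of $G$ is simple;
\item if $3$ divides $|G:N|$, then every minimal normal subgroup of $G$ is isomorphic to $\PSL(2,2^e)$ for some $e$;
\item if $7$ divides $|G:N|$, then no minimal normal subgroup of $G$ is a Ree group.
\end{enumerate}
When these conditions hold, $G$ is strongly CCA.
\end{thm}

Together with Walter's theorem (Theorem~\ref{walter}), this gives the following.

\begin{cor}
An almost simple group $G$ with socle $T$ is non-CCA if and only if one of the following holds:
\begin{itemize}
\item $G$ has an element of order four;
\item $T\cong\PSL(2,q)$ with $q\geq 11$ odd, and $3$ divides $|G:T|$;
\item $T$ is a Ree group, and $3$ or $7$ divides $|G:T|$.
\end{itemize}
\end{cor}

For instance, $\PSL(2,27).3$ has no element of order four and is non-CCA, so the criterion of \cite{MMV} does not extend unchanged to almost simple groups. Our constructions also apply when the radical is non-trivial. Write $\OO(G)$ for the largest normal subgroup of odd order in $G$.

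\begin{thm}\label{general}
Let $G$ be any CCA group. Then every non-abelian minimal normal subgroup of $G/\OO(G)$ is simple and has no element of order four. If the soluble radical of $G$ has odd order, then $G/\OO(G)$ is CCA.
\end{thm}

\begin{thm}\label{quasi}
A quasisimple group is CCA if and only if it has no element of order four.
\end{thm}

One would like to remove the word ``odd'' from Theorem~\ref{general}, or at least to extend the necessary condition in Theorem~\ref{quasi} to groups with a quasisimple normal subgroup. Neither is possible.

\begin{thm}\label{example}
There is a CCA group $G=2^2.\PGL(3,4)$ with a quasisimple normal subgroup of index three. Its quotient $\PGL(3,4)$ is non-CCA.
\end{thm}

We do not classify the CCA groups with non-trivial radical; that problem remains open.

Section~\ref{prelim} gives two ways of building non-CCA graphs and some facts about $\Aut_c$. Sections~\ref{no4} and~\ref{with4} prove Theorems~\ref{main} and~\ref{general}, and Section~\ref{radical} proves Theorems~\ref{quasi} and~\ref{example}. The proofs use the Classification of Finite Simple Groups.

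\section{Preliminaries}\label{prelim}

For a subgroup $H$ of $G$, an elementary abelian $2$-subgroup $Q$ of $G$ and an involution $\tau\in G$, put
$$S_H(Q)=\{x\in H\mid x^q\in\{x,x^{-1}\}\text{ for all }q\in Q\},\qquad R_H(\tau)=\{t\in H\mid t^2=\tau\},$$
and $S_H(\tau)=S_H(\langle\tau\rangle)$.

\begin{rem}\label{invs}
Let $\tau\in H$. If $y$ is an involution, then $\tau$ inverts $y\tau$. Also, a $\tau$-invariant group of odd order is generated by the elements that $\tau$ centralises or inverts. Hence $\langle S_H(\tau)\rangle$ contains $C_H(\tau)$, $\OO(H)$ and all involutions of $H$.
\end{rem}

\begin{defn}
A \emph{root pair} of $G$ is a pair $(H,\tau)$, with $H$ a proper subgroup of $G$ and $\tau\in H$ an involution, such that:
\begin{enumerate}
\item[(A1)] $H=\langle S_H(\tau)\rangle$;
\item[(A2)] $G=\langle H,R_G(\tau)\rangle$;
\item[(A3)] $\tau\notin Z(G)$ or $|G:H|>2$.
\end{enumerate}
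\end{defn}

In the language of \cite{MMV}, $(S_H(\tau),R_G(\tau),\tau)$ is then a non-CCA triple.

\begin{prop}[{\cite[Proposition 2.5]{HKMM}}]\label{root}
A group with a root pair is non-CCA.
\end{prop}

The second construction needs no element of order four. It is in the spirit of the wreath product constructions of \cite[Example 2.4]{HKMM} and \cite[Proposition 3.1]{Sylow}.

\begin{defn}
Let $Q$ be an elementary abelian $2$-subgroup of $G$, let $\theta:G\to\Aut(Q)$, $g\mapsto\theta_g$, be a homomorphism, and let
$$K_\theta=\{s\in N_G(Q)\mid \theta_s(q)=sqs^{-1}\text{ for all }q\in Q\}.$$
We call $(Q,\theta)$ a \emph{twisting pair} of $G$ if:
\begin{enumerate}
\item[(B1)] $Q\leq\ker\theta$;
\item[(B2)] $K_\theta\cup S_{\ker\theta}(Q)$ generates $G$;
\item[(B3)] $q\,\theta_x(q)\notin\OO_2(G)$ for some $q\in Q$ and $x\in G$.
\end{enumerate}
\end{defn}

\begin{prop}\label{twist}
A group with a twisting pair is non-CCA.
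\end{prop}
\begin{proof}
Let $S=(K_\theta\cup S_{\ker\theta}(Q))-\{1\}$. For $q\in Q$, define $\varphi_q(g)=\theta_g(q)g$. By (B1), $\varphi_q\varphi_{q'}=\varphi_{qq'}$, so these maps are permutations. If $s\in K_\theta$, then $\varphi_q(sg)=s\theta_g(q)s^{-1}sg=s\varphi_q(g)$. If $s\in S_{\ker\theta}(Q)$, then $\varphi_q(sg)=\theta_g(q)sg=s^{\pm1}\varphi_q(g)$. Thus $\varphi_q\in\Aut_c(\Cay(G,S))$.

Take $q,x$ as in (B3) and let $y=q\theta_x(q)$. Since $\varphi_q(gx)x^{-1}=\varphi_{\theta_x(q)}(g)$, the map $\varphi_y$ is a commutator of $\varphi_q$ with an element of $G$. If $G$ were normal in $\Aut_c(\Cay(G,S))$, then $\varphi_y$ would be right multiplication by $\varphi_y(1)=y$. This gives $gyg^{-1}=\theta_g(y)\in Q$ for all $g$, so $y\in\OO_2(G)$, a contradiction.
\end{proof}

\begin{lem}\label{lift}
Let $V$ be a normal subgroup of odd order in $G$. If $\ol G=G/V$ has a root pair or a twisting pair, then so does $G$.
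\end{lem}
\begin{proof}
Let $\ol Q$ be an elementary abelian $2$-subgroup of $\ol G$ and let $Q$ be a Sylow $2$-subgroup of its preimage. By the Frattini argument, $N_G(Q)$ maps onto $N_{\ol G}(\ol Q)$, and $C_G(Q_0)$ maps onto $C_{\ol G}(\ol{Q_0})$ for each $Q_0\leq Q$. By coprime action, $V$ is generated by the groups $C_V(Q_0)$ with $|Q:Q_0|\leq2$, so $V=\langle S_V(Q)\rangle$.

Moreover, $S_G(Q)$ maps onto $S_{\ol G}(\ol Q)$. Indeed, let $\bar s\in S_{\ol G}(\ol Q)$ and let $Q_0$ be the kernel of the action of $Q$ on $\langle\bar s\rangle$. If $Q_0=Q$, lift $\bar s$ to $C_G(Q)$. Otherwise choose $q\in Q-Q_0$ and lift the involution $\bar s\bar q$ to an involution $y\in C_G(Q_0)$. Then $yq\in S_G(Q)$ maps to $\bar s$.

It follows that a twisting pair $(\ol Q,\bar\theta)$ inflates to a twisting pair $(Q,\theta)$. Given a root pair $(\ol H,\bar\tau)$, take $\ol Q=\langle\bar\tau\rangle$, write $Q=\langle\tau\rangle$ and let $H$ be the preimage of $\ol H$. Then (A1) and (A3) hold. If $\bar t^{\,2}=\bar\tau$, then $\tau$ lies in a Sylow $2$-subgroup of the preimage of $\langle\bar t\rangle$, so $\bar t$ lifts to $R_G(\tau)$. This gives (A2).
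\end{proof}

We turn to the colour-preserving group itself. Let $S$ generate $G$, let $A=\Aut_c(\Cay(G,S))$ and let $O=\OO_2(A)$. By \cite[Lemma 6.3]{HKMM}, $|A:G|$ is a power of $2$. The $O$-orbits are blocks for $G$, so they are the cosets $Qg$ of a $2$-subgroup $Q$ of $G$. For $n\in O$, write $n(g)=f_n(g)g$ with $f_n(g)\in Q$. Since $n$ preserves colours,
\begin{equation}\label{step}
f_n(sg)\in\{sf_n(g)s^{-1},\ s^{-1}f_n(g)s^{-1}\}\cap Q\qquad(s\in S,\ g\in G).
\end{equation}
Both displayed elements can lie in $Q$ only if $s^2\in Q$.

\begin{lem}\label{block}
For $s\in S$, the subgroup $Q(s)=Q\cap Q^s$ has index at most two in $Q$ and is normalised by $s$. If $q\in Q-Q(s)$, then $s^{-1}qs^{-1}\in Q$.
\end{lem}
\begin{proof}
Given $q\in Q$, choose $n\in O$ with $n(1)=q$. Then $n$ maps $\{s,s^{-1}\}$ onto $\{sq,s^{-1}q\}$ and fixes each coset of $Q$. Hence $Q$ acts on $\{Qs,Qs^{-1}\}$ by right multiplication. The kernel equals both $Q\cap Q^s$ and $Q\cap Q^{s^{-1}}$, so $s$ normalises it. An element $q$ outside the kernel satisfies $Qs^{-1}q=Qs$.
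\end{proof}

The next lemma adapts \cite[Proposition 4.3]{MMV}.

\begin{lem}\label{socle}
Let $G$ be a subgroup of $2$-power index in a group $B$. Suppose that $\OO_2(B)=\OO(G)=1$ and that no composition factor of $G$ is isomorphic to $\Alt(2^a-1)$ with $a\geq3$. Then $\soc(B)=\soc(G)$, and this is a direct product of non-abelian simple groups.
\end{lem}
\begin{proof}
A normal subgroup of $B$ of odd order lies in $G$, so $\soc(B)$ is a product of non-abelian simple groups. Let $X$ be one of them. Then $X\cap G$ is subnormal in $G$ and has $2$-power index in $X$. If $X\cap G\neq X$, then \cite[Theorem 1]{Guralnick} says that $X\cap G$ is either $\Alt(2^a-1)$ with $a\geq 3$, or a parabolic subgroup of some $\PSL(n,q)$ with $q$ odd. The first is excluded, and the second gives $\OO(G)\neq1$. Thus $\soc(B)\leq G$. As $\soc(B)$ has trivial centraliser, it equals $\soc(G)$.
\end{proof}

\section{Groups with no element of order four}\label{no4}

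\begin{thm}[\cite{Walter}]\label{walter}
The non-abelian simple groups with no element of order four are $\PSL(2,2^e)$ with $e\geq2$, $\PSL(2,q)$ with $q\equiv\pm3\pmod 8$ and $q\geq11$, the Ree groups, and $\mathrm J_1$.
\end{thm}

We call these the \emph{Walter groups}. The following properties of a Walter group $T$ with Sylow $2$-subgroup $P$ are standard (see \cite{Atlas,GLS3,Wilson}).
\begin{enumerate}
\item[(W1)] All involutions of $T$ are conjugate, and $\Out(T)$ is abelian with at most one involution. If there is one, then $T\cong\PSL(2,q)$ and the corresponding group $T.2$ has an element of order four. This group is $\PGL(2,q)$ for $q$ odd, and an extension by a field automorphism for $q$ even.
\item[(W2)] Distinct Sylow $2$-subgroups of $\PSL(2,2^e)$ meet trivially.
\item[(W3)] If $T$ is $\PSL(2,q)$ with $q\geq11$ odd, a Ree group ${}^2\mathrm G_2(q)$, or $\mathrm J_1$, then the centraliser of an involution $a$ is maximal in $T$. It is respectively dihedral of order $q\pm1$, $\langle a\rangle\times\PSL(2,q)$, or $\langle a\rangle\times\Alt(5)$. In the first case $|P|=4$ and $N_T(P)$ induces a group of order $3$ on $P$. In the other two, $|P|=8$ and $N_T(P)$ induces $7{:}3$.
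\end{enumerate}

\begin{lem}\label{gen}
Let $T$ be as in \textup{(W3)}. Let $Q$ be a four-subgroup of $T$ or, if $T$ is a Ree group, possibly a Sylow $2$-subgroup. Then $T=\langle S_T(Q)\rangle$.
\end{lem}
\begin{proof}
Let $X=\langle S_T(Q)\rangle$. If $|Q:Q_0|=2$, $q\in Q-Q_0$ and $y$ is an involution in $C_T(Q_0)$, then $yq\in S_T(Q)$. So $X$ contains all involutions of $C_T(Q_0)$. If $|Q|=4$, it follows that $X$ contains the three distinct maximal subgroups $C_T(a)$ with $1\neq a\in Q$, and $X=T$.

Suppose that $|Q|=8$. For $1\neq a\in Q$, write $C_T(a)=\langle a\rangle\times L$. Then $X$ contains the dihedral group $C_L(b)$ for each involution $b\in Q\cap L$, and these groups generate $L$ by the previous case. Again $X$ contains each $C_T(a)$, so $X=T$.
\end{proof}

\begin{prop}\label{twistexist}
Let $M$ be a minimal normal subgroup of a group $G$, and suppose that $M$ is a direct power of a Walter group. Then $G$ has a twisting pair in each of the following cases:
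\begin{enumerate}[(a)]
\item $M$ is not simple;
\item $M$ is as in \textup{(W3)}, and $G$ has a quotient of order $3$ and no element of order four;
\item $M$ is a Ree group, and $G$ has a quotient of order $7$ and no element of order four.
\end{enumerate}
\end{prop}
\begin{proof}
In each case we choose $Q\leq M$ and $\theta\neq1$ with $M\leq\ker\theta$. Then (B1) holds, and so does (B3) because $M\cap\OO_2(G)=1$. For (B2), it suffices to show that $M=\langle S_M(Q)\rangle$ and $G=MK_\theta$.

(a) Write $M=T_1\times\cdots\times T_m$, choose involutions $a_i\in T_i$, and let $Q=\langle a_1,\ldots,a_m\rangle$. Set $\theta_g(a_i)=a_j$ when $gT_ig^{-1}=T_j$. Then $K_\theta=N_G(Q)$, and $G=MN_G(Q)$ by (W1). The set $S_{T_i}(a_i)$ lies in $S_M(Q)$ and generates $T_i$ by Remark~\ref{invs}.

(b), (c) Let $Q$ be a four-subgroup of $M$ in (b), and a Sylow $2$-subgroup of $M$ in (c). By (W3), $G=MN_G(Q)$, and $N_M(Q)$ induces on $Q$ a group $D$ of order $3$ or $21$ respectively. Sylow $2$-subgroups of $G$ are abelian, so $N_G(Q)$ induces a group of odd order. As $D$ is maximal in $\Aut(Q)$, this group is also $D$. Let $\theta$ map $G$ onto the subgroup of $D$ of order $3$ or $7$ respectively. Then $M\leq\ker\theta$, and each element of $N_G(Q)$ can be multiplied by an element of $N_M(Q)$ so as to lie in $K_\theta$. Hence $G=MK_\theta$, and Lemma~\ref{gen} completes the proof.
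\end{proof}

\begin{thm}\label{positive}
A group with trivial soluble radical that satisfies \textup{(i)--(iv)} of Theorem~\ref{main} is strongly CCA.
\end{thm}
\begin{proof}
Let $G$ be such a group. Its socle is $N=T_1\times\cdots\times T_k$, where the $T_i$ are normal Walter subgroups. Let $C_i=C_G(T_i)$, so that $\bigcap_i C_i=1$. No quotient of $G$ has an element of order four, so (W1) shows that $G/N$ is abelian of odd order. Let $S$ generate $G$ and define $A$, $O$, $Q$ and $f_n$ as in Section~\ref{prelim}. Then $Q$ is an elementary abelian subgroup of $N$. We first show that $O$ centralises $G$.

Let $s\in S$. If $s^2\in Q$, then $s^2=1$. Hence, for each $q\in Q$, the set $\{sqs^{-1},s^{-1}qs^{-1}\}\cap Q$ has a single element $\theta_s(q)$. By Lemma~\ref{block}, it is $sqs^{-1}$ if $q\in Q(s)$, and $s^{-1}qs^{-1}$ otherwise. Thus $\theta_s(qr)=\theta_s(q)\theta_s(r)$ whenever $r\in Q(s)$. Since $Q$ is elementary abelian and $|Q:Q(s)|\leq2$, the map $\theta_s$ is an endomorphism of $Q$.

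By \eqref{step}, $f_n(sg)=\theta_s(f_n(g))$. As $f_n(1)$ takes every value in $Q$, a relation $s_1\cdots s_r=1$ forces $\theta_{s_1}\cdots\theta_{s_r}=1$. So $s\mapsto\theta_s$ extends to a homomorphism $\theta:G\to\Aut(Q)$, and $f_n(g)=\theta_g(f_n(1))$.

If $q\in Q\cap C_i$, then $\theta_s(q)$ lies in $C_i$ or in $s^{-2}C_i$. In the latter case $sC_i$ is a $2$-element, so $s^2\in C_i$. Therefore $\theta$ preserves $Q\cap C_i$ and induces an action of $G$ on $Q_i=Q/(Q\cap C_i)$. We identify $Q_i$ with the projection of $Q$ to $T_i$.

By Lemma~\ref{block}, each $s\in S$ normalises a subgroup of index at most two in $Q_i$. If $T_i\cong\PSL(2,2^e)$ and $|Q_i|\geq4$, then (W2) shows that $S$ normalises a Sylow $2$-subgroup of $T_i$, which is impossible. If $T_i\cong\mathrm J_1$ and $|Q_i|=8$, then $Q_i$ is the centraliser in $T_i$ of each of its four-subgroups. So $S$ normalises $Q_i$, which is again impossible. Thus $|Q_i|\leq8$, equality requires $T_i$ to be a Ree group, and $|Q_i|\leq2$ if $T_i\cong\PSL(2,2^e)$.

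The group that $\theta$ induces on $Q_i$ is a subgroup of $\GL(3,2)$ with no element of order four, so it is soluble. It is therefore a quotient of $G/N$ and has order $1$, $3$ or $7$. Order $3$ requires $|Q_i|\geq4$ and contradicts (iii). Order $7$ requires $|Q_i|=8$ and contradicts (iv). So the action on each $Q_i$ is trivial, and $\theta=1$. Each $n\in O$ is thus a left multiplication, and $O$ centralises $G$.

Now $GO=G\times O$. Identify $G$ with its image in $\ol A=A/O$. By Lemma~\ref{socle}, $N=\soc(\ol A)$, so $\ol A\leq\Aut(N)$. The subgroup $A_0$ of $\ol A$ that normalises every $T_i$ is normal in $\ol A$ and contains $G$. By (W1), $A_0/N$ is abelian, and $G/N$ is its Hall $2'$-subgroup. Hence $GO$ is normal in $A$. Since $G=\OO^2(GO)$ and $|A:G|$ is a power of $2$, we obtain $G=\OO^2(A)$. Any automorphism that permutes the colour classes normalises $A$, and so normalises $G$.
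\end{proof}

\section{Groups with elements of order four}\label{with4}

In \cite{MMV}, non-CCA triples are found inside a simple group, usually by means of a maximal subgroup containing $\tau$ but not a square root of $\tau$. We follow that idea, but we need pairs that are compatible with every automorphism.

\begin{defn}
Let $T$ be a non-abelian simple group, let $H<T$, and let $\tau\in H$ be an involution with $H=\langle S_H(\tau)\rangle$. The pair $(H,\tau)$ is \emph{stable} if each of its images under $\Aut(T)$ is conjugate to it in $T$.
\end{defn}

\begin{lem}\label{engine}
Let $M=T_1\times\cdots\times T_m$ be normal in $G$, with each $T_i$ non-abelian simple. Let $(H_i,\tau_i)$ be a stable pair in $T_i$, chosen so that conjugate factors carry conjugate pairs, and let $\tau=\tau_1\cdots\tau_m$. If $M\leq\langle H_1,\ldots,H_m,R_G(\tau)\rangle$, then $G$ has a root pair.
\end{lem}
\begin{proof}
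Let $K$ be the group of elements of $G$ that permute the pairs $(H_i,\tau_i)$. Stability gives $G=MK$. The group $H=KH_1\cdots H_m$ normalises $H_1\cdots H_m$, so it is proper. It satisfies (A1) because $K$ centralises $\tau$ and $S_{H_i}(\tau_i)\subseteq S_H(\tau)$. Conditions (A2) and (A3) are immediate.
\end{proof}

\begin{thm}\label{stable}
Every non-abelian simple group $T$ with an element of order four has a stable root pair.
\end{thm}

We prove this family by family. The following observation will be used several times.

\begin{rem}\label{max}
Let $H=\langle S_H(\tau)\rangle$ be maximal in $T$. Suppose that $\Aut(T)$ preserves the $T$-class of $H$ and that $N_{\Aut(T)}(H)$ preserves the $H$-class of $\tau$. If $R_T(\tau)\not\subseteq H$, then $(H,\tau)$ is a stable root pair.
\end{rem}

\subsection{The groups $\PSL(2,q)$}
We prove more than Theorem~\ref{stable} requires, for use in Section~\ref{proofs}.

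\begin{lem}\label{psl}
Let $T=\PSL(2,q)$ with $q\geq4$ either odd or an even power of $2$. Let $Y=\PGL(2,q)$ in the first case, and let $Y=T\langle\sigma\rangle$ in the second, where $\sigma$ is a field automorphism of order two. There are a stable pair $(H,\tau)$ in $T$ and $t\in R_Y(\tau)$ with $T=\langle H,H^t\rangle$. Moreover, $t\in T$ if and only if $q\equiv\pm1\pmod8$.
\end{lem}
\begin{proof}
Let $r=q-1$ if $q$ is even, and let $r$ be the odd member of $\{(q-1)/2,(q+1)/2\}$ otherwise. Let $H$ be the normaliser in $T$ of a cyclic subgroup of order $r$, and let $\tau\in H$ be an involution. Then $H$ is dihedral of order $2r$. These subgroups form one class, and all involutions of $H$ are conjugate in $H$, so $(H,\tau)$ is stable.

If $q$ is even, then (W1) provides $t\in Y-T$ with $t^2=\tau$. A Sylow $2$-subgroup of $N_Y(H)$ is a four-group, so $H^t\neq H$. As $H$ is maximal in $T$, we are done.

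If $q$ is odd, then $\tau$ lies in a cyclic subgroup of $Y$ whose order $q\pm1$ is divisible by four. Choose $t$ in this subgroup; then $t\in T$ exactly when $q\equiv\pm1\pmod 8$. We compare $X=\langle H,t\rangle$ with Dickson's list of subgroups of $\PGL(2,q)$. Since $H$ is non-abelian of order coprime to $q$, the group $X$ is not cyclic and lies in no Borel subgroup. Since $t^2$ inverts an element of odd order $r>1$, the group $X$ is not dihedral, $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$. If $\FF_{q_0}$ is a proper subfield of $\FF_q$, then $r>q_0+1$, so $X$ does not embed in $\PGL(2,q_0)$. Hence $X\geq T$. As $\langle H,H^t\rangle$ is normal in $X$, it equals $T$.
\end{proof}

By Theorem~\ref{walter}, this proves Theorem~\ref{stable} for $\PSL(2,q)$, including $\Alt(6)$ and $\PSL(3,2)$.

\subsection{Alternating groups}
Let $T=\Alt(n)$ with $n\geq7$. As in \cite[Section 5.1]{MMV}, let $H$ be the stabiliser of $n$, let $t=(1\,3\,2\,4)(5\,n)$ and let $\tau=t^2$. Then $t\notin H$, and $(H,\tau)$ is fixed by $(1\,2)$. Since $\Aut(T)=\Sym(n)$, Remark~\ref{max} applies.

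\subsection{Chevalley and Steinberg groups}
Let $T={}^dX_n(q)$ with $X_n\neq\mathrm A_1$, and suppose that $T$ is not of Suzuki--Ree type. We use \cite[Chapters 2 and 3]{GLS3}. Let $B$ be the standard Borel subgroup of $T$, let $\Phi$ be the untwisted root system and let $\alpha$ be its highest root. The roots $\pm\alpha$ give subgroups $X_{\pm\alpha}$ of $T$ of order $q$. They generate a group $J\cong\SL(2,q)$, because $\langle\beta,\alpha^\vee\rangle=1$ for some $\beta\in\Phi$.

The group $\Aut(T)$ is generated by inner, diagonal, field and graph automorphisms. The last three kinds normalise $B$. They also normalise $J$, except for the graph automorphisms of $\mathrm G_2(3^f)$, $\mathrm C_2(2^f)$ and $\mathrm F_4(2^f)$.

\subsubsection{$q$ odd}
Suppose first that $T\neq\mathrm G_2(3^f)$, and let $\tau=h_\alpha(-1)$ be the involution of $J$. The Cartan subgroup centralises $\tau$ and the unipotent radical of $B$ has odd order, so $B=\langle S_B(\tau)\rangle$. Hence $(B,\tau)$ is stable. The group $J$ is generated by $X_\alpha$ and $R_J(\tau)$, so $\langle B,R_T(\tau)\rangle$ is a parabolic subgroup containing $X_{-\alpha}$. Since $\alpha$ involves every simple root, this subgroup is $T$.

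For $T=\mathrm G_2(3^f)$, let $a$ and $b$ be the short and long simple roots, and repeat the argument with $3a+b$ in place of $\alpha$. This root involves both simple roots, and $h_{3a+b}(-1)=h_a(-1)h_b(-1)$ is fixed by the graph automorphism.

\subsubsection{$q$ even and $X\in\{\mathrm A,\mathrm D,\mathrm E,\mathrm G\}$}
The groups $\mathrm A_2(2)$ and $\mathrm G_2(2)'\cong\PSU(3,3)$ have already been treated. Let $1\neq\tau\in X_\alpha$. The involutions of $J$ form one class and generate $J$, so $(J,\tau)$ is stable. Put $X=\langle J,R_T(\tau)\rangle$.

Let $E$ be the unipotent radical of the parabolic subgroup $N_T(X_\alpha)$. It is a special $2$-group with centre $X_\alpha$ and order $q^{1+2m}$, where $m\geq1$ and equality holds only for $\Phi=\mathrm A_2$ (see \cite[Section 4]{CKS}). The group $J\cap B$ normalises $E$ and is transitive on the involutions of $X_\alpha$. Hence $X$ contains the subgroup $Y$ generated by the elements of order four in $E$.

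Suppose that $Y\neq E$. Each element of $E-Y$ is an involution and inverts $Y$, so $Y$ is abelian of index two. The squaring map on $Y$ then has both kernel and image in $Z(E)$, whence $|E|\leq2q^2$. This forces $q=2$ and $\Phi=\mathrm A_2$, which is excluded. Thus $E\leq X$. Conjugating by $n_\alpha\in J$ shows that $X$ also contains the opposite unipotent radical $E^-$. The group $\langle E,E^-\rangle$ is normalised by the common Levi subgroup, so it is normal in $T$. Hence $X=T$.

\subsubsection{$q$ even and $X\in\{\mathrm B,\mathrm C,\mathrm F\}$}
We may assume that $X\neq\mathrm B$ and, since $\mathrm C_2(2)'\cong\Alt(6)$, that $T\neq\mathrm C_2(2)$. Let $a$ and $b$ be the short and long simple roots joined by the double bond, and let $\Psi$ be the subsystem they span. Put
$$H=\langle x_\delta(1)\mid\delta\in\Psi\rangle\cong\mathrm{Sp}(4,2),\qquad t=x_a(1)x_b(1),\qquad\tau=t^2=x_{a+b}(1)x_{2a+b}(1).$$
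There are no outer diagonal automorphisms, and field automorphisms centralise $H$. The graph automorphism, if there is one, normalises $H$ and swaps the two commuting factors of $\tau$. So $(H,\tau)$ is stable.

Let $\delta\in\Phi$ satisfy $(\delta,a)\geq0$ and $(\delta,b)\geq0$. Then $\delta+b\notin\Phi$. If $\delta+a\in\Phi$, then $\delta$ and $a$ are orthogonal short roots, and the constant in their commutator relation is $\pm2$. In all cases $X_\delta$ commutes with $t$, so $tX_\delta\subseteq R_T(\tau)$. Every root is conjugate to such a $\delta$ under the Weyl group of $\Psi$, whose elements are induced by $H$. Hence $\langle H,R_T(\tau)\rangle$ contains every root subgroup and equals $T$.

\subsection{Suzuki--Ree groups}
Let $T={}^2\mathrm B_2(q)$ or ${}^2\mathrm F_4(q)$ with $q\geq8$. Every involution of $T$ is a square \cite[Section 5.4]{MMV}. In the first case, let $H$ be dihedral of order $2(q-1)$ and let $\tau\in H$ be any involution. In the second, let $H={}^2\mathrm B_2(q)\wr\Sym(2)$ and let $\tau$ be an involution outside the base group. In both cases, $H$ lies in a unique class of maximal subgroups of its type \cite{Malle,Wilson}. The $H$-class of $\tau$ is characteristic and generates $H$, and $\tau$ is not a square in $H$. So Remark~\ref{max} applies.

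\subsection{Sporadic groups and the Tits group}
The data used here are in \cite{Atlas,WilsonMax}. The group $\mathrm J_1$ is a Walter group and is not needed.

Let $T=\mathrm{Fi}_{22}$. Take a subgroup $\Sym(4)$ generated by $3$-transpositions, and in it let $x=(1\,2)$, $y=(3\,4)$ and $t=(1\,3\,2\,4)$. The maximal subgroup $H=C_T(x)\cong2.\PSU(6,2)$ is generated by involutions and contains $\tau=xy=t^2$, but not $t$. The $3$-transpositions form a characteristic class, and $T$ is transitive on ordered pairs of distinct commuting $3$-transpositions. So $(H,\tau)$ is a stable root pair.

For the other groups, take the maximal subgroup $H$ in the table below.
\begin{center}\small
\begin{tabular}{|c|c||c|c||c|c|}\hline
\multicolumn{2}{|c||}{(a)}&\multicolumn{2}{c||}{(b)}&\multicolumn{2}{c|}{(c)}\\\hline
$T$&$H$&$T$&$H$&$T$&$H$\\\hline
$\mathrm M_{24}$&$\PSL(2,7)$&$\mathrm M_{11}$&$\PSL(2,11)$&$\mathrm M_{12}$&$2\times\Sym(5)$\\
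$\mathrm J_2$&$\PGL(2,7)$&$\mathrm M_{22}$&$\PSL(2,11)$&$\mathrm{HS}$&$\mathrm M_{22}$\\
$\mathrm J_3$&$\PSL(2,17)$&$\mathrm{O'N}$&$\mathrm J_1$&$\mathrm{Co}_3$&$\mathrm M_{23}$\\
$\mathrm J_4$&$29{:}28$&$\mathrm{Ly}$&$37{:}18$&&\\
$\mathrm{Suz}$&$\PSL(2,25)$&$\mathrm{He}$&$7^{1+2}{:}(3\times\Sym(3))$&&\\
$\mathrm{Ru}$&$\PGL(2,13)$&$\mathrm{Fi}_{24}'$&$29{:}14$&&\\
$\mathrm{Th}$&$\PGL(2,19)$&$\mathrm M_{23}$&$\PSL(3,4){:}2$&&\\
$\mathrm{Fi}_{23}$&$\PSL(2,23)$&$\mathrm{McL}$&$\PSL(3,4){:}2$&&\\
$\mathrm B$&$\PSL(2,31)$&$\mathrm{Co}_1$&$\Alt(9)\times\Sym(3)$&&\\
${}^2\mathrm F_4(2)'$&$\PSL(2,25)$&$\mathrm{Co}_2$&$\mathrm{HS}{:}2$&&\\
&&$\mathrm M$&$3.\mathrm{Fi}_{24}$&&\\
&&$\mathrm{HN}$&$\Alt(12)$&&\\\hline
\end{tabular}
\end{center}

In columns (a) and (c), let $\tau$ be an involution in $H'$, or any involution if $H=29{:}28$. In column (b), let $\tau$ be any involution in the first six rows, an involution outside $H'$ in the next five, and a fixed-point-free involution in the last. Remark~\ref{invs} gives $H=\langle S_H(\tau)\rangle$. Whenever $\Out(T)\neq1$, there is one class of maximal subgroups isomorphic to $H$, and the class of $\tau$ is characteristic in $H$. It remains to show that $R_T(\tau)\not\subseteq H$.

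In (a), $R_H(\tau)=\{t,t^{-1}\}$ for some $t$. Suppose that $R_T(\tau)=R_H(\tau)$. For each involution $u\in C_T(t)$ we have $tu\in R_T(\tau)$, so $u=\tau$. Let $P$ be a Sylow $2$-subgroup of $T$ containing $t$. Then $\tau\in Z(P)$, so $\langle t\rangle$ is normal in $P$ and $|P:C_P(t)|\leq2$. The group $C_P(t)$ has a unique involution and a central element of order four, so it is cyclic. This is impossible, as each group in (a) has $2$-rank at least three.

In (b), the power maps show that every involution of $T$ is a square. However, $\tau$ is not a square in $H$. In the first six rows $H$ has no element of order four, and in the next five $|H:H'|=2$. In the last row, the square roots of $\tau$ in $\Sym(12)$ are odd.

In (c), $\tau$ is a square in $H$, and just one class of involutions of $T$ consists of squares. For $X\in\{H,T\}$, the number $|R_X(\tau)|$ is the sum of $|C_X(\tau)|/|C_X(t)|$ over representatives $t$ of the classes that square to the class of $\tau$. The values of $(|R_H(\tau)|,|R_T(\tau)|)$ are $(4,12)$, $(36,152)$ and $(84,2016)$ respectively.

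This completes the proof of Theorem~\ref{stable}.

\begin{rem}
The treatment of the Monster in \cite{MMV} uses a subgroup $\PSL(2,59)$, which has since been shown not to exist \cite[Theorem 5.6]{DLPP}. The argument above avoids it.
\end{rem}

\subsection{Proofs of Theorems~\ref{main} and~\ref{general}}\label{proofs}

\begin{prop}\label{minimal}
If a group $G$ has a non-abelian minimal normal subgroup $M$ that is not a Walter group, then $G$ has a root pair or a twisting pair.
\end{prop}
\begin{proof}
Write $M=T_1\times\cdots\times T_m$. By Proposition~\ref{twistexist}(a), we may assume that $T_1$ has an element of order four. Take a stable root pair of $T_1$ and conjugate it to each $T_i$. In the notation of Lemma~\ref{engine}, $X=\langle H_1,\ldots,H_m,R_M(\tau)\rangle$ projects onto each $T_i$. So $X\cap T_i$ is normal in $T_i$, and it contains $H_i$. Hence $X=M$ and the lemma applies.
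\end{proof}

\begin{prop}\label{negative}
Let $G$ have trivial soluble radical. If one of \textup{(i)--(iv)} of Theorem~\ref{main} fails, then $G$ has a root pair or a twisting pair.
\end{prop}
\begin{proof}
By Proposition~\ref{minimal}, we may assume that $N=\soc(G)$ is a product of normal Walter subgroups $T_1,\ldots,T_k$. Then $G/N$ is abelian by (W1). If (i) holds, then (iii) or (iv) fails, and Proposition~\ref{twistexist} applies.

If (i) fails, then $|G:N|$ is even. Choose $y\in G-N$ with $y^2\in N$. Let $I$ be the set of $i$ for which $y$ induces an outer automorphism of $T_i$; it is non-empty because $C_G(N)=1$. For $i\in I$, (W1) shows that $N\langle y\rangle$ induces on $T_i$ the group $Y$ of Lemma~\ref{psl}. Let $H_i$, $\tau_i$ and $t_i$ be given by that lemma, and note that $t_i\notin T_i$. Some $t\in yN$ induces $t_i$ on $T_i$ for $i\in I$ and centralises the other factors. Then $t^2=\prod_{i\in I}\tau_i$, and $T_i=\langle H_i,H_i^t\rangle$ for $i\in I$. Now apply Lemma~\ref{engine} to $\prod_{i\in I}T_i$.
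\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{positive} and Propositions~\ref{root}, \ref{twist} and~\ref{negative}. If $G$ is CCA, then Lemma~\ref{lift} shows that $G/\OO(G)$ has no root pair and no twisting pair. So Theorem~\ref{general} follows from Propositions~\ref{minimal} and~\ref{negative} and Theorem~\ref{main}.

\section{Groups with non-trivial soluble radical}\label{radical}

\subsection{Quasisimple groups}
\begin{proof}[Proof of Theorem~\ref{quasi}]
Let $G$ be quasisimple with centre $Z$. The only proper covers of Walter groups are groups $\SL(2,q)$ with $q$ odd, and these have elements of order four. So if $G$ has no such element, then $G$ is simple and CCA.

Suppose that $G$ has an element of order four. We find a root pair, and by Lemma~\ref{lift} we may assume that $Z$ is a $2$-group. If an involution $z\in Z$ is the square of a non-central element, then $\langle R_G(z)\rangle$ is a non-central normal subgroup, and $(\langle z\rangle,z)$ is a root pair. Assume that there is no such $z$.

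A group whose elements of orders two and four are all central is $2$-nilpotent \cite[Satz IV.5.5]{Huppert}, so $G$ has a non-central involution $x$. If $c\in Z$ had order four, then $(cx)^2=c^2$ would contradict our assumption. Thus $Z$ is elementary abelian, and every preimage of an involution of $T=G/Z$ is an involution. In particular, $T$ has an element of order four, and hence a root pair $(\ol H,\bar\tau)$.

Let $\ol I$ be generated by the involutions of $\ol H$, so that $\ol H=\ol I\,C_{\ol H}(\bar\tau)$. Then $\langle\ol I,R_T(\bar\tau)\rangle$ is normalised by $C_{\ol H}(\bar\tau)$, so it is normal in $T$ and equals $T$. Choose $\ol M\geq\ol I$ maximal among the proper subgroups generated by involutions. Some $\bar t\in R_T(\bar\tau)$ does not normalise $\ol M$, and so $\langle\ol M,\bar t\rangle=T$. The preimage $M$ of $\ol M$ is generated by involutions. If $t$ is a preimage of $\bar t$, then $(M,t^2)$ is a root pair of $G$.
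\end{proof}

\subsection{The group $2^2.\PGL(3,4)$}
Let $T=\PSL(3,4)$. Its Schur multiplier is $4\times12$, so it has a cover $L$ with centre $Z\cong2^2$ to which all automorphisms of $T$ lift. Let $d$ be the lift of conjugation by $\mathrm{diag}(1,\omega,1)$, where $\omega\in\FF_4$ has order three. Put $G=L\rtimes\langle d\rangle$. Bars denote images in $G/Z=\PGL(3,4)$.

Let $U$ be the preimage in $L$ of the upper unitriangular group. For an element of $U$, let $u$ and $v$ be the $(1,2)$ and $(2,3)$ entries of its image. The group $U$ fixes a point $p$ and a line $\ell$ of the projective plane. Let $E_1,E_2\leq U$ be defined by $v=0$ and $u=0$ respectively. Then $\ol{E_1}$ consists of the elations with centre $p$, and $\ol{E_2}$ of those with axis $\ell$. An element of $\ol U$ with $uv\neq0$ has order four and fixes no other point or line.

Let $\bar\tau\in Z(\ol U)$ have $(1,3)$ entry $1$, and let $W$ be the preimage of $\langle\bar\tau\rangle$. Then $N_G(W)=U\langle d\rangle$.

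\begin{lem}\label{cover}
If $x\in G$ and $x^2\in Z$, then $x^2=1$. The group $W$ is elementary abelian of order eight and central in $U$. Exactly three non-identity elements $\tau_1,\tau_2,\tau_3$ of $W$ are squares in $U$. They form a basis of $W$, and $d$ permutes them cyclically.
\end{lem}
\begin{proof}
Squaring defines a quadratic map $\ol{E_1}\to Z$. It is constant on non-identity elements, as the stabiliser of $p$ is transitive on them. A quadratic form over $\FF_2$ in four variables has a non-trivial zero, so this map is trivial. All involutions of $\ol G$ are conjugate, and the first assertion follows.

Thus $E_1$ and $E_2$ are elementary abelian. As $U=E_1E_2$, the group $E_1\cap E_2$ of order $16$ is central in $U$ and contains $U'$. By transfer, $Z\leq U'$, so $U'=E_1\cap E_2$. Commutation therefore induces an isomorphism $\FF_4\otimes_{\FF_2}\FF_4\to U'$. An element with entries $u,v$ has square $u\otimes v$, whose image in $Z(\ol U)$ has $(1,3)$ entry $uv$. The non-identity squares in $W$ are thus the three tensors $u\otimes u^{-1}$. These are linearly independent, and $d$ multiplies $u$ by $\omega^{\pm1}$.
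\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
The group $\PGL(3,4)$ is non-CCA by Theorem~\ref{main}. Let $S$ generate $G$, and define $A$, $O$, $Q$ and $f_n$ as in Section~\ref{prelim}. Lemma~\ref{socle}, applied to $GO/O\leq A/O$, shows that $Z\leq O$ and that $A/O$ is almost simple with socle $T$. As $\PGL(3,4)$ is normal in $\Aut(T)$, the group $GO$ is normal in $A$. Since $G=\OO^2(G)$, it suffices to prove that $O$ normalises $G$.

We have $Z\leq Q\leq L$. By Lemma~\ref{block}, an element $s\in S$ that does not normalise $Q$ has $s^2\in L$, and so lies in $L$. Fix $s_0\in S-L$; it normalises $Q$. After replacing $S$ by a conjugate, we may assume that $Q\leq U$.

We claim that $|\ol Q|\leq2$. Suppose not. Each $s\in S$ then normalises the non-trivial group $\ol{Q(s)}$. So $s$ fixes $p$ if $Q(s)\leq E_1$, fixes $\ell$ if $Q(s)\leq E_2$, and fixes both if neither inclusion holds. Some element of $S$ moves $\ell$ and some element moves $p$. Hence $Q$ lies in neither $E_i$, but meets each in a subgroup of index two. Thus $s_0$ fixes $p$ and $\ell$, and each of $u$ and $v$ takes exactly one non-zero value on $Q$. Conjugation by $s_0$ multiplies $u$ and $v$ by scalars, which must both be $1$. This gives $s_0\in U$, a contradiction.

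If $Q=Z$, then \eqref{step} and Lemma~\ref{cover} give $f_n(sg)=sf_n(g)s^{-1}$. So $n(g)=gf_n(1)$ and $O\leq G$. We may therefore assume that $Q=W$.

Let $\theta:G\to\Aut(Q)$ be the homomorphism with kernel $L$ that agrees with conjugation on $N_G(Q)$. Let $S_1=\{s\in S\mid 1\neq s^2\in Q\}$ and $S_0=S-S_1$. By Lemma~\ref{cover}, each $t\in S_1$ lies in $U$ and squares to some $\tau_i$.

Suppose that $s\in S$ does not normalise $Q$. Then $s\in S_0\cap L$ and $Q(s)=Z$. For $q\in Q-Z$ we have $s^{-1}qs^{-1}\in Q$, and this element is not in $Z$ because $s^2\notin Q$. So $\bar\tau$ inverts $\bar s$. Lemma~\ref{cover} now gives $(sq)^2=1$, that is, $s^{-1}qs^{-1}=q$.

Fix $n\in O$ and put $F(g)=\theta_g^{-1}(f_n(g))$. By \eqref{step} and the last two paragraphs,
\begin{equation}\label{F}
F(sg)=F(g)\quad(s\in S_0),\qquad F(tg)\in F(g)\langle\theta_g^{-1}(t^2)\rangle\quad(t\in S_1).
\end{equation}
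We show that $F$ is constant. This is clear if $S_1$ is empty, so assume otherwise. Let $H=\langle S_0\rangle$, which contains $s_0$. Fix $i$, let $F_i$ be the $\tau_i$-coordinate of $F$, and let
$$X=\{x\in L\mid F_i(xg)=F_i(g)\text{ for all }g\in L\}.$$
This is a subgroup containing $H\cap L$. For $t\in S_1$, $h\in\langle s_0\rangle$ and $g\in L$, \eqref{F} gives $F(t^hg)\in F(g)\langle(t^h)^2\rangle$. So $t^h\in X$ unless $(t^h)^2=\tau_i$. Hence $X$ contains two of $t$, $t^{s_0}$, $t^{s_0^2}$. Their entries are $(u,u^{-1})$ and $(u',u'^{-1})$ with $u\neq u'$, so their images generate a quaternion group with centre $\langle\bar\tau\rangle$.

Suppose that $\ol X$ lies in a maximal subgroup $M$ of $T$. The maximal subgroups $\Alt(6)$ and $\PSL(2,7)$ contain no quaternion group, so by \cite{Atlas} $M$ is parabolic or $3^2{:}\mathrm Q_8$.

If $M$ is parabolic, then it fixes $p$ or $\ell$, because it contains an element of $\ol U$ of order four. Each element of $S$ lies in $N_G(Q)$ or in $X$, so $G$ fixes $p$ or $\ell$. This is false.

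So $M=3^2{:}\mathrm Q_8$. Some $x\in S$ does not normalise $Q$. Then $\bar x\in M$ is inverted but not centralised by $\bar\tau\in M$, so $\bar x$ has order three. Both $x$ and $x^{s_0}$ lie in $H\cap L\leq X$. Elements of order three in $T$ have centralisers of order nine, so $C_T(\bar x)=\OO_3(M)=C_T(\bar x^{s_0})$. Thus $s_0$ normalises $M=N_T(\OO_3(M))$. It follows that $M$ is normalised by $H=(H\cap L)\langle s_0\rangle$. It is also normalised by each $t\in S_1$, since an $\langle s_0\rangle$-conjugate of $t$ lies in $X$. Hence $M$ is normal in $\ol G$, a contradiction.

Therefore $\ol X=T$, and so $X=L$. As $G=HL$, each $F_i$ is constant, and hence so is $F$. Now $Q=\langle\tau_1\tau_2\tau_3\rangle\times Z$, and $\theta$ fixes the first factor. Write the value of $F$ as $cz$ accordingly. Then $n(g)=\theta_g(cz)g=cgz$. This permutation normalises $G$, as required.
\end{proof}

\end{document}
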